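\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\mathcal O}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Segregated limits with many nodal domains\\ for a nonlinear Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $\lambda\in\IR$ and let $\Omega$ be a generic smooth convex domain of $\IR^3$. We show that positive solutions of $-\Delta u+\lambda u=u^3-\beta uv^2$, $-\Delta v+\lambda v=v^3-\beta vu^2$, $u,v\in H^1_0(\Omega)$, can be chosen so that their limits as $\beta\to+\infty$ have arbitrarily many nodal domains. For such domains this answers a question of Noris and Ramos. The limits are solutions of $-\Delta w+\lambda w=w^3$ made of $k$ alternating peaks along a closed geodesic of $\partial\Omega$. Their Morse index is of order $k$, and the number of their nodal domains can be made either larger than $k/2$ or bounded independently of $k$.

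\section{Introduction}

Let $\Omega\subset\IR^3$ be a smooth bounded domain and let $\lambda\in\IR$. This paper is about the shape, for large $\beta>0$, of positive solutions of
\begin{equation}\label{system}
-\Delta u+\lambda u=u^3-\beta uv^2,\qquad -\Delta v+\lambda v=v^3-\beta vu^2,\qquad u,v\in H^1_0(\Omega),
\end{equation}
a model for two repelling Bose--Einstein condensates. The associated energy is
$$
I_\beta(u,v)=J(u)+J(v)+\frac\beta2\int_\Omega u^2v^2,\qquad
J(w)=\frac12\int_\Omega(|\nabla w|^2+\lambda w^2)-\frac14\int_\Omega w^4 .
$$
We write $m$ for the Morse index of a critical point and $m^*$ for its index plus its nullity.

Dancer, Wei and Weth \cite{DWW} found infinitely many positive solutions of \eqref{system} when $\lambda>-\lambda_1(\Omega)$. Noris and Ramos \cite{NR} removed the restriction on $\lambda$. For each large $k$ they obtained a family $(u_\beta,v_\beta)$ with $m(u_\beta,v_\beta)\leqslant k$ which stays bounded as $\beta\to+\infty$. Along subsequences such a family converges to a pair with $uv=0$ \cite{NTTV}, and by \cite{DWZ,TT} the difference $w=u-v$ solves
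\begin{equation}\label{scalar}
-\Delta w+\lambda w=w^3,\qquad w\in H^1_0(\Omega).
\end{equation}
The components of $\{u+v>0\}$ are the nodal domains of $w$, and we denote their number by ${\cal N}(w)$. By \cite[Theorem 1.3]{NR}, ${\cal N}(w)\leqslant k$. It is left open in \cite[Remark 2.7]{NR} whether this number can be made arbitrarily large. The evidence offered there is that $m^*(u_\beta,v_\beta)$ can.

The difficulty is already present in \eqref{scalar}, where variational methods bound ${\cal N}$ only from above. In a ball one can use radial solutions \cite{St,WW}, and in a box reflections. Molle and Passaseo \cite{MP} obtain many nodal domains in general domains under an additional hypothesis, which they verify there in dimension one. If $\lambda$ is allowed to depend on the number of peaks, singular perturbation methods apply. The result of this type closest to ours is due to D'Aprile and Pistoia \cite{DP}. In domains with a plane of symmetry, they place a fixed large number of alternating peaks near a boundary geodesic as $\lambda\to+\infty$. Here $\lambda$ and $\Omega$ are fixed, no symmetry is assumed, and the number of peaks tends to infinity.

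We give the set of smooth bounded domains of $\IR^3$ the $C^\infty$ topology, in which nearby boundaries are normal graphs over each other. It is a second countable Baire space. Let $\nu$ be the {\em inner} unit normal. By a {\em convex geodesic} we mean a simple closed curve $\gamma:\IR/\ell\IZ\to\partial\Omega$ with $|\gamma'|=1$ and
$$
\gamma''=\kappa\,\nu(\gamma),\qquad \kappa>0 .
$$
It is {\em nondegenerate} if $\xi''+K_\gamma\xi=0$ has no nonzero $\ell$-periodic solution, where $K_\gamma$ is the Gauss curvature along $\gamma$. Let ${\cal G}$ be the interior of the set of domains having a convex geodesic.

By the Lusternik--Schnirelmann theorem \cite{Gr}, ${\cal G}$ contains all convex domains with positive Gauss curvature, and these are open and dense among smooth convex domains. Moving $\partial\Omega$ normally by $t\,{\rm dist}(\cdot,\gamma)^2$ near $\gamma$ preserves a convex geodesic $\gamma$ and adds $2t\kappa$ to $K_\gamma$. This makes $\gamma$ nondegenerate for small $t\neq0$, and nondegenerate geodesics persist. So the domains with a nondegenerate convex geodesic are open and dense in ${\cal G}$. It also follows, by attaching a cylindrical finger to a given domain, that ${\cal G}$ contains domains of every topological type.

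\begin{thm}\label{main}
For every $\lambda\in\IR$ there is a residual set ${\cal R}_\lambda\subset{\cal G}$ with the following property. If $\Omega\in{\cal R}_\lambda$ and $n\in\IN$, then \eqref{system} has positive solutions $(u_\beta,v_\beta)$, defined for all large $\beta$ and with bounded Morse indices, which converge in $H^1_0(\Omega)\times H^1_0(\Omega)$ to a pair $(u,v)$ such that $\{u+v>0\}$ has at least $n$ components.
\end{thm}

This is a consequence of the next two theorems. Let $\iota$ be the number of Dirichlet eigenvalues of $-\Delta$ in $\Omega$ not exceeding $-\lambda$, counted with multiplicity. Thus $\iota=0$ if $\lambda>-\lambda_1(\Omega)$.

\begin{thm}\label{chains}
There are universal constants $C_0,E_0>0$ and, for every $\lambda\in\IR$, a residual set ${\cal R}_\lambda\subset{\cal G}$ such that the following holds. Each $\Omega\in{\cal R}_\lambda$ has a nondegenerate convex geodesic. For each such geodesic $\gamma$, equation \eqref{scalar} has nondegenerate solutions $w_k$, indexed by an infinite set of even integers, with
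\begin{equation}\label{conc}
k\leqslant m(w_k)\leqslant C_0k,\qquad k^{-2}|\nabla w_k|^2\,dx\rightharpoonup E_0\,\ell^{-2}\,{\cal H}^1|_\gamma,
\end{equation}
and
\begin{equation}\label{many}
k/2+1\leqslant{\cal N}(w_k)\leqslant k/2+1+\iota .
\end{equation}
There is a second such sequence which satisfies \eqref{conc} and
\begin{equation}\label{few}
2\leqslant{\cal N}(w_k)\leqslant2+\iota .
\end{equation}
\end{thm}

\begin{thm}\label{transfer}
Let $\Omega\subset\IR^3$ be any smooth bounded domain and let $w_*$ be a nondegenerate sign-changing solution of \eqref{scalar}. For all large $\beta$, \eqref{system} has a positive solution with $m(u_\beta,v_\beta)\leqslant m(w_*)\leqslant m^*(u_\beta,v_\beta)$, and $(u_\beta,v_\beta)\to(w_*^+,w_*^-)$ in $H^1_0(\Omega)\times H^1_0(\Omega)$.
\end{thm}

So in these domains the upper bound of \cite{NR} is optimal up to a universal factor. On the other hand, \eqref{few} shows that a large augmented Morse index does not by itself force many components. Our results concern generic domains of ${\cal G}$. We do not settle the question for every domain, nor do we count the nodal domains of the particular minimax solutions of \cite{NR}.

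The peaks of $w_k$ have width comparable to their mutual distance, so they interact strongly. The building block is therefore a whole periodic chain, whose nondegeneracy we prove in Section \ref{Chain}. A chain tends to expand. When it is bent along $\gamma$ it presses against the boundary, which holds it at a distance of order $k^{-1}\log k$. In Section \ref{Approx} this balance gives approximate solutions of any accuracy, by a modulation argument in the manner of Whitham \cite{Wh}. Nonlinear quasimodes along geodesics and nonlinear whispering gallery modes appear in \cite{ACMT,Lin}, for equations with a spectral parameter tending to infinity.

Concentration on curves produces resonances, which are usually avoided by excluding values of a small parameter \cite{DMP,MM}. Our equation has no such parameter. In Section \ref{Exact} we use the boundary as a control instead. A Carleman estimate, of the kind used in control theory \cite{LR}, shows that the error can be removed by moving $\partial\Omega$, at a cost polynomial in $k$. It also lets us prescribe a very small field around the chain, and this field decides between \eqref{many} and \eqref{few}.

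Theorem \ref{transfer} is proved in Section \ref{Back}. Results of this kind were obtained by gluing, under further assumptions, for radial solutions in \cite{CS} and for planar domains in \cite{KPV}; see also \cite{So}. We need a version which assumes nothing about the nodal set.

\section{A periodic chain}\label{Chain}

In this section $(y,z)\in\IR^2\times\IR$, $r=|y|$, $\partial_3=\partial_z$ and $S=\IR^2\times(-\frac12,\frac12)$. A function is {\em antiperiodic} if it changes sign when $z$ is replaced by $z+1$.

By Steiner symmetrization and the compactness of $y$-radial functions \cite{Li}, the best constant of $H^1_0(S)\subset L^4(S)$ is attained. This gives a positive solution $U=U(r,z)$ of $-\Delta U=U^3$ in $H^1_0(S)$ with Morse index one. It is even in $z$, $U_r<0$ for $r>0$, and $U_z<0$ for $0<z\leqslant\frac12$. By odd reflection we regard $U$ as a smooth antiperiodic solution in $\IR^3$. Comparison gives $U=O(e^{-(\pi-\delta)r})$ for all $\delta>0$. Expanding in the functions $\cos j\pi z$, $j$ odd, we then find
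\begin{equation}\label{decay}
U=A_0K_0(\pi r)\cos\pi z+O(e^{-2\pi r})\qquad(r\to\infty),
\end{equation}
together with all derivatives. Here $K_0$ is the modified Bessel function, and $A_0>0$ because $U^3>0$ in $S$.

Set $E_0=\int_SU^4=\int_S|\nabla U|^2$. Dilation in $y$ gives $\int_SU_z^2=E_0/2$, whence
\begin{equation}\label{tension}
T:=\int_S\Big(U_z^2-\frac12|\nabla U|^2+\frac14U^4\Big)=\frac{E_0}4>0 .
\end{equation}

\begin{prp}\label{nondeg}
Let $L_U=-\Delta-3U^2$. Every antiperiodic solution of $L_U\phi=0$ in $\IR^3$ with $\phi\in H^1(S)$ is a linear combination of $\partial_1U,\partial_2U,\partial_3U$.
\end{prp}

\noindent{\sc Proof.} {\sc Step 1.} The part of $\phi$ which is odd in $z$ satisfies a Dirichlet condition at $z=0$ and a Neumann condition at $z=\frac12$. For this problem $-U_z$ is a positive null function. Hence the quadratic form of $L_U$ is nonnegative there, and it vanishes only on $\IR U_z$.

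The even part belongs to $H^1_0(S)$, and we split it into angular modes. In the first mode $-U_r$ is a positive null function, so it spans the kernel, and $L_U$ is positive in the higher modes. It remains to show that $L_U$ has no kernel among the functions of $(r,|z|)$ in $H^1_0(S)$. We view these as functions on $Q=(0,\infty)\times(0,\frac12)$, with the measure $r\,dr\,dz$ and the coordinatewise order.

\noindent{\sc Step 2.} On $\{y_1>0,\ 0<z<\frac12\}$ the function $\Xi=\partial_1U_z$ satisfies $L_U\Xi=6U\,\partial_1U\,U_z\geqslant0$. It vanishes for $y_1=0$ and for $z=0$, and $\Xi_z=0$ for $z=\frac12$. Test with $\Xi^-$, extended by zero to $y_1<0$. By Step 1, $\Xi^-=0$. Thus $U_{rz}\geqslant0$, and so $(U^2)_{rz}\geqslant0$ in $Q$.

For nonnegative functions on $Q$, write $g\prec h$ if $g(a)h(b)\leqslant g(a\wedge b)h(a\vee b)$ for almost all $a,b$. By what we have just proved, multiplication by $e^{tU^2}$, $t>0$, preserves this relation. The heat kernel of $Q$ is the product of the kernels of two one-dimensional diffusions, each totally positive of order two \cite{KM}. So the heat semigroup also preserves $\prec$, by the four functions theorem \cite[Theorem 2.1]{KR}. That theorem states, for a product measure and nonnegative functions, that $f_1(a)f_2(b)\leqslant f_3(a\wedge b)f_4(a\vee b)$ implies $\int f_1\int f_2\leqslant\int f_3\int f_4$. By Trotter's formula, $e^{t(\Delta+U^2)}$ and $e^{-tL_U}$ preserve $\prec$.

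Apply these two semigroups to the indicator function of a rectangle and let $t\to\infty$. We obtain
\begin{equation}\label{tp}
U\prec U,\qquad\phi_1\prec\phi_1,
\end{equation}
where $\phi_1>0$ is the first eigenfunction of $L_U$.

\noindent{\sc Step 3.} Suppose that the kernel is not trivial. The functions $\chi\phi_1$, with $\chi$ positive, bounded and nondecreasing on $Q$, span a dense subspace of $L^2(Q)$. So one of them has a projection $\phi\neq0$ on the kernel. Since $\phi_1\prec\chi\phi_1$, we have $\phi_1\prec e^{-tL_U}(\chi\phi_1)$, and hence $e^{-tL_U}(\chi\phi_1)/\phi_1$ is nondecreasing. Subtract the component along $\phi_1$ and let $t\to\infty$. As the Morse index is one, we find that $\theta=\phi/\phi_1$ is nondecreasing. By Hopf's lemma it has a boundary value $\bar\theta(r)=\theta(r,\frac12)$.

We have $L_UU=-2U^3$ and $L_U(U+rU_r+zU_z)=0$. Green's formula turns these into
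$$
\int_Q\theta\,U^3\phi_1=0,\qquad\int_0^\infty\bar\theta\,d\mu=0,\qquad\mbox{where }\ d\mu=(U_z\,\partial_z\phi_1)(r,\tfrac12)\,r\,dr>0 .
$$
By \eqref{tp}, the quotients $U(r,z)/|U_z(r,\frac12)|$ and $\phi_1(r,z)/|\partial_z\phi_1(r,\frac12)|$ are nonincreasing in $r$. Since $U^2$ is strictly decreasing in $r$, so is
$$
f(r)=\frac{1}{(U_z\,\partial_z\phi_1)(r,\frac12)}\int_0^{1/2}U^3\phi_1\,dz .
$$
If $r_*$ is a zero of $\bar\theta$, then
$$
0=\int_Q\theta\,U^3\phi_1\leqslant\int_0^\infty\bar\theta f\,d\mu=\int_0^\infty\bar\theta\,(f-f(r_*))\,d\mu\leqslant0 .
$$
Equality forces $\theta=\bar\theta=0$, a contradiction.\qed

\section{Approximate solutions}\label{Approx}

We fix $\Omega$ and a nondegenerate convex geodesic $\gamma$. Let $k$ be a large even integer and put $\eps=\ell/k$ and ${\cal E}(w)=-\Delta w+\lambda w-w^3$.

In the half-space $y_2\geqslant0$ let
$$
U^d=U_+-U_-,\qquad U_\pm=U(y\mp de_2,z),\qquad F(d)=\frac12\int_0^1\!\!\int_\IR(\partial_2U^d)^2(y_1,0,z)\,dy_1\,dz .
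$$
By \eqref{decay} there is $A_1>0$ with $F^{(j)}(d)\sim(-2\pi)^jA_1d^{-1/2}e^{-2\pi d}$ as $d\to\infty$, for each $j\geqslant0$. Define a large number $D$ and a function $h_0(s)$ by
$$
F(D)=\eps,\qquad F(D+h_0)=\eps\,T\kappa .
$$
Then $e^{-2\pi D}=\eps^{1+o(1)}$, and $h_0$ is bounded in $C^\infty$. This is where $T\kappa>0$ is used. From now on $r=|y-De_2|$.

For a smooth function $g(s,y,z)$ depending on $\eps$, we write $g=\cO(\eps^b)$ if, for every $\delta>0$, $g$ and each of its derivatives are bounded by a constant times $\eps^{b-\delta}e^{-(\pi-\delta)r}$. For functions of $s$ alone the exponential is omitted. Multiplication by $y$ preserves these classes.

Let $c=\exp_\gamma\xi$ be a curve on $\partial\Omega$, where $\xi=\xi_0\gamma'+\xi_1\,\nu\times\gamma'$ is small in $C^3$. We use the coordinates
$$
(s,x)\mapsto p+x_2|c'(s)|\,\nu(p),\qquad p=\exp_{c(s)}\big(x_1\,\nu\times c'(s)\big),\qquad|x|<r_0,\quad x_2\geqslant0,
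$$
on a neighbourhood of $\gamma$ in $\overline\Omega$. At $x=0$ the metric is $|c'|^2(ds^2+dx^2)$. Fix a cut-off function $\chi_0(x)$, supported in $|x|<r_0$ and equal to $1$ near $0$. If $W$ is antiperiodic and vanishes for $y_2=0$, set
\begin{equation}\label{ansatz}
w^\tau=\frac{\chi_0(x)}{\eps|c'(s)|}\,W\Big(s,\frac x\eps,\frac s\eps+\tau\Big),\qquad\tau\in\IR .
\end{equation}
This is well defined because $k$ is even. For $W=\cO(\eps^0)$ the cut-off causes errors smaller than every power of $\eps$. Up to these, $(\eps|c'|)^3{\cal E}(w^\tau)$ is the value at $(s,x/\eps,s/\eps+\tau)$ of
$$
{\cal F}(W)=-\Delta_{y,z}W-W^3+\eps{\cal B}W .
$$
Here ${\cal B}$ is a second order linear differential operator in $(s,y,z)$. Its coefficients are independent of $z$, and all their derivatives are $O(1+|y|)$.

\begin{prp}\label{approx}
Let $N\in\IN$. For all large even $k$ there are $c$, $d(s)$ and $W$ with
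$$
\xi=\cO(\eps),\qquad d=D+h_0+\cO(\eps),\qquad W=U^d+\cO(\eps),
$$
such that the function $w^0$ in \eqref{ansatz} satisfies $||{\cal E}(w^0)||_{C^2(\overline\Omega)}\leqslant\eps^{N-5}$.
\end{prp}

We first take $d=D+h(s)$, with $(\xi,h)$ arbitrary and bounded in $C^\infty$. The objects built from $(\xi,h)$ below are smooth functions of finitely many derivatives of $(\xi,h)$ at the point $s$. For them the symbol $\cO$ also covers derivatives with respect to these variables. Let $Z_i=U_+^2\partial_iU_+$ for $i=1,2,3$.

\begin{lem}\label{linear}
If $g=\cO(\eps^b)$ is antiperiodic, there are an antiperiodic $\Phi=\cO(\eps^b)$ and functions $a_i(s)=\cO(\eps^b)$ such that, for every $s$,
$$
-\Delta_{y,z}\Phi-3U_+^2\Phi=g+\sum_ia_iZ_i,\qquad\Phi|_{y_2=0}=0,\qquad\int_{S\cap\{y_2>0\}}\Phi Z_i=0 .
$$
\end{lem}

\noindent{\sc Proof.} We claim that $||\Phi||_{H^1}+|a|\leqslant C||g||_{L^2}$ for large $d$. Otherwise there is a sequence with $d\to\infty$, $g\to0$ and left-hand side equal to $1$. Testing with cut-offs of $\partial_iU_+$ gives $a\to0$. After translation by $de_2$, a weak limit of $\Phi$ is in the kernel of $L_U$ and is orthogonal to each $U^2\partial_iU$. It vanishes by Proposition \ref{nondeg}. Testing with $\Phi$ now gives $\nabla\Phi\to0$ in $L^2$. Since $\pi||\Phi||_{L^2}\leqslant||\Phi_z||_{L^2}$ for antiperiodic functions, this is a contradiction.

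The Fredholm alternative gives a unique solution, and local estimates bound it in $L^\infty$. Move $3U_+^2\Phi$ to the right-hand side. The antiperiodic Dirichlet Green function of $-\Delta$ is $O(e^{-\pi|y-y'|})$ for $|y-y'|\geqslant1$, and this gives the weighted bound. Derivatives in $(y,z)$ are controlled by Schauder estimates. The others are controlled by differentiating the problem.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{approx}.}
{\sc Step 1.} We have $-\Delta U^d-(U^d)^3=3U_+U_-U^d$. In the half-space, $U_+U_-$ and $U_-^2$ are $O(e^{-2\pi d})$ with all derivatives. So ${\cal F}(U^d)=\cO(\eps)$. For the same reason, if $W=U^d+\cO(\eps)$ and $\Phi=\cO(\eps^b)$ with $b\geqslant1$, then
$$
{\cal F}(W+\Phi)={\cal F}(W)-\Delta_{y,z}\Phi-3U_+^2\Phi+\cO(\eps^{b+1}).
$$
After $N$ applications of Lemma \ref{linear} we obtain, for each $(\xi,h)$,
\begin{equation}\label{reduced}
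W=U^d+\cO(\eps),\qquad{\cal F}(W)=\sum_ia_i(s)Z_i+\cO(\eps^{N+1}).
\end{equation}

\noindent{\sc Step 2.} We compute $a=(a_1,a_2,a_3)$ from the stress tensor
$$
\Sigma=\nabla w\otimes\nabla w-\Big(\frac12|\nabla w|^2+\frac\lambda2w^2-\frac14w^4\Big){\rm Id},\qquad w=w^\tau .
$$
It satisfies ${\rm div}\,\Sigma=-{\cal E}(w)\nabla w$ in $\Omega$ and $\Sigma\nu=\frac12w_\nu^2\,\nu$ on $\partial\Omega$. Average over $\tau\in(0,1)$, which amounts to integrating in $z$. Then apply the divergence theorem between two cross-sections $\{s={\rm const}\}$, differentiate in $s$ and multiply by $\eps^2$.

By \eqref{tension} and the symmetries of $U$, the averaged flux through a cross-section is $\eps^{-2}(Tc'/|c'|^3+\cO(\eps))$. On $\partial\Omega$ we have $r\geqslant D$. Hence the averaged integral of $\frac12w_\nu^2\,\nu$, per unit of $s$, is $\eps^{-3}(|c'|^{-2}F(d)\nu(c)+\cO(\eps^2))$. The boundary terms thus add up to
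$$
H(\xi,h)=T\Big(\frac{c'}{|c'|^3}\Big)'-\frac{F(D+h)}{\eps|c'|^2}\,\nu(c)+\cO(\eps).
$$
Inserting \eqref{reduced} in the volume term, we get
\begin{equation}\label{balance}
H(\xi,h)=-\eps^{-1}{\cal M}a+\cO(\eps^N).
\end{equation}
Here ${\cal M}(s)$ is a matrix whose columns are, up to $\cO(\eps)$, the vectors $\nu\times c'/|c'|$, $\nu$, $c'/|c'|$ multiplied respectively by $|c'|^{-2}\int_SU^2(\partial_iU)^2$, $i=1,2,3$. So ${\cal M}$ is uniformly invertible.

\noindent{\sc Step 3.} The explicit part of $H$ is bounded in $C^\infty$ and vanishes at $(0,h_0)$. Its linearization there has tangential component
$$
T\big(-2\xi_0''\,\gamma'+(\xi_1''+K_\gamma\xi_1)\,\nu\times\gamma'\big).
$$
In the normal component, the variation of $h$ is multiplied by $-F'(D+h_0)/\eps$, which tends to $2\pi T\kappa$. Since $\gamma$ is nondegenerate, the linearized equation can be solved modulo constant multiples of $\gamma'$, with $C^\infty$ bounds independent of $\eps$.

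If $(\xi,h-h_0)=\cO(\eps)$, a correction of size $\cO(\eps^j)$, $j\geqslant1$, changes $H$ by this linearization plus $\cO(\eps^{j+1})$. Starting from $(0,h_0)$, finitely many corrections therefore give $(\xi,h-h_0)=\cO(\eps)$ with $H(\xi,h)=\mu\gamma'+\cO(\eps^N)$ for some $\mu\in\IR$. By \eqref{balance}, $a=-\eps\mu{\cal M}^{-1}\gamma'+\cO(\eps^{N+1})$.

Finally $w^1=-w^0$, so $\int_0^1\frac d{d\tau}J(w^\tau)\,d\tau=0$. This means that
$$
\int{\cal F}(W)\,W_z\,|c'|^{-1}\big(1+O(\eps|y|)\big)\,ds\,dy\,dz
$$
is smaller than every power of $\eps$. By \eqref{reduced} and the form of ${\cal M}$, it follows that $\eps\mu(\ell+o(1))=\cO(\eps^{N+1})$. Hence ${\cal F}(W)=\cO(\eps^{N+1})$. Returning to the original variables costs a factor $\eps^{-5}$ in the $C^2$ norm.\qed

\section{Exact solutions via perturbation of the domain}\label{Exact}

We now also assume that $L_0=-\Delta+\lambda$ is invertible in $H^1_0(\Omega)$, and we fix an integer $l\geqslant5$. Let $w^0$ be given by Proposition \ref{approx}. Put $y=x/\eps$, $z=s/\eps$ and
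$$
L=L_0-3(w^0)^2,\qquad{\cal T}_K=\{|y|\leqslant KD\}\subset\overline\Omega .
$$
All statements hold for $\eps$ small enough. The exponents $B$ and $B_0$ below do not depend on $N$. Indeed, the constants in the terms $\cO(\eps)$ only affect how small $\eps$ must be.

Outside ${\cal T}_4$ we have $w^0\to0$ uniformly. Hence, for $\varphi\in H^2\cap H^1_0(\Omega)$,
\begin{equation}\label{outer}
||\varphi||_{H^2(\Omega)}\leqslant C||L\varphi||_{L^2(\Omega)}+C\eps^{-2}||\varphi||_{L^2({\cal T}_4)} .
\end{equation}

\begin{lem}\label{observ}
Given $K\geqslant4$ and $A>0$ there is $B$ such that, for all $\varphi\in H^2\cap H^1_0(\Omega)$,
$$
||\varphi||_{L^2({\cal T}_K)}\leqslant\eps^{-B}\big(||L\varphi||_{L^2({\cal T}_{K+3})}+||w^0_\nu\,\varphi_\nu||_{H^{-l}(\partial\Omega)}\big)+\eps^A||L\varphi||_{L^2(\Omega)} .
$$
\end{lem}

\noindent{\sc Proof.} {\sc Step 1.} In this step we work in the dilated domain $\Omega/\eps$. Let $\rho=|y+De_2|$, and consider the region $D\leqslant\rho\leqslant(K+3)D$. There $|\nabla\rho|=1+o(1)$, $|\nabla^i\rho|\leqslant C/D$ for $i=2,3,4$, and $r\geqslant|\rho-2D|$. For large constants $\Lambda$ and $q_0$, define functions of $\rho$ by
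$$
\omega=\frac\Lambda D+\frac1{\cosh(\rho-2D)},\qquad q'=-\omega q,\quad q((K+3)D)=q_0,\qquad\Theta'=-q .
$$
Then $q_0\leqslant q\leqslant q_0e^{\Lambda(K+2)+\pi}$, and
$$
\nabla^2\Theta=q\omega\,\nabla\rho\otimes\nabla\rho-q\nabla^2\rho,\qquad|\Delta^2\Theta|+|\Delta q|\leqslant Cq\omega .
$$
In this step $C$ is independent of $\Lambda$ and $q_0$.

Suppose first that $\varphi$ is supported in the region. Put $\zeta=e^\Theta\varphi$ and $P\zeta=\Delta\zeta+|\nabla\Theta|^2\zeta$. Then $e^\Theta\Delta\varphi=P\zeta-2\nabla\Theta\cdot\nabla\zeta-\zeta\Delta\Theta$. Squaring and integrating the cross term by parts gives
\begin{eqnarray*}
\int e^{2\Theta}(\Delta\varphi)^2&\geqslant&\int(P\zeta)^2+4\int\nabla^2\Theta(\nabla\zeta,\nabla\zeta)\\
&&+\int\big(4\nabla^2\Theta(\nabla\Theta,\nabla\Theta)-\Delta^2\Theta\big)\zeta^2+2\int_\partial\Theta_\nu\zeta_\nu^2\\
&\geqslant&\int(P\zeta)^2+\int(3q^2-C)q\omega\zeta^2-\frac CD\int q\big(|\nabla\zeta|^2+q^2\zeta^2\big)-C\int_\partial q\zeta_\nu^2 .
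\end{eqnarray*}
Testing $P\zeta$ with $q\zeta$ gives $\int q|\nabla\zeta|^2\leqslant\int(P\zeta)^2+C\int q^3\zeta^2$. We fix $\Lambda$ large. For large $q_0$ the right-hand side above is then at least $\int q^3\omega\zeta^2-C\int_\partial q\zeta_\nu^2$. The square of the rescaled potential $\eps^2(\lambda-3(w^0)^2)$ is at most $C\omega$. So for large $q_0$ we may replace $\Delta$ by the rescaled $L$, losing only a constant factor.

For a general $\varphi$, apply this after multiplying by a cut-off function equal to $1$ for $\rho\leqslant(K+2)D$. On ${\cal T}_K$ we have $\rho\leqslant(K+1)D$. So $\Theta$ is larger there, by at least $q_0D$, than on the support of the commutator. The total oscillation of $\Theta$ is $O(D)$, and $\omega\geqslant1/D$. Recall that $D\sim\frac1{2\pi}\log\frac1\eps$. Choosing $q_0$ large and scaling back, we find $B_1$ such that
\begin{equation}\label{carl}
||\varphi||_{L^2({\cal T}_K)}\leqslant\eps^{-B_1}\big(||L\varphi||_{L^2({\cal T}_{K+3})}+||\varphi_\nu||_{L^2(\Gamma)}\big)+\eps^{A+3}||\varphi||_{H^2(\Omega)},
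\end{equation}
where $\Gamma=\partial\Omega\cap{\cal T}_{K+3}$.

\noindent{\sc Step 2.} On any fixed ${\cal T}_{K'}$, a term $\cO(\eps)$ is $O(\eps^{1/2}e^{-\pi r})$. By \eqref{decay}, on $\Gamma$ we therefore have $w^0_\nu=\alpha\,(\cos\pi z+o(1))$. Here $\alpha\geqslant\eps^{K+4}$, and the $o(1)$ is small together with its derivative in $z$. So for $0<t<\frac12$ the part of $\Gamma$ where $|w^0_\nu|\leqslant t\eps^{K+4}$ has measure at most $Ct$. Since $H^{1/2}(\partial\Omega)\subset L^4(\partial\Omega)$,
$$
||\varphi_\nu||_{L^2(\Gamma)}\leqslant t^{-1}\eps^{-K-4}||w^0_\nu\varphi_\nu||_{L^2(\partial\Omega)}+Ct^{1/4}||\varphi||_{H^2(\Omega)} .
$$
Interpolation between $H^{-l}$ and $H^{1/2}$ gives, for $0<t'<1$,
$$
||w^0_\nu\varphi_\nu||_{L^2(\partial\Omega)}\leqslant C(t')^{-2l}||w^0_\nu\varphi_\nu||_{H^{-l}(\partial\Omega)}+Ct'\eps^{-3}||\varphi||_{H^2(\Omega)} .
$$
Take first $t$ and then $t'$ to be large powers of $\eps$, and insert these inequalities in \eqref{carl}. The resulting term $C\eps^{A+3}||\varphi||_{H^2}$ is handled by \eqref{outer} and absorption.\qed

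\medskip
Let $X=H^3\cap H^1_0(\Omega)\subset C^1(\overline\Omega)$ and $Y=H^l(\partial\Omega)\subset C^3(\partial\Omega)$. For $\eta\in Y$, extend $\eta\nu$ constantly along normals and multiply by a fixed cut-off function. Call the resulting vector field $V_\eta$, and define
$$
{\cal A}:X\times Y\to H^1(\Omega),\qquad{\cal A}(\phi,\eta)=L(\phi-V_\eta\cdot\nabla w^0).
$$

\begin{lem}\label{control}
{\rm(a)} ${\cal A}$ has a right inverse of norm at most $\eps^{-B_0}$, for some $B_0>0$.

{\rm(b)} Given $K\geqslant4$ there is $B>0$ such that, for every $f\in H^1(\Omega)$ supported in ${\cal T}_K$, the equation ${\cal A}(\phi,\eta)=f$ has a solution with
$$
||(\phi,\eta)||\leqslant\eps^{-B}||f||_{H^1},\qquad||\phi-V_\eta\cdot\nabla w^0||_{C^1(\overline\Omega\setminus{\cal T}_{K+4})}\leqslant\eps^{10}||f||_{H^1}.
$$
\end{lem}

\noindent{\sc Proof.} We begin with (b). By Lemma \ref{observ} and the Hahn--Banach theorem there are $\tilde\phi\in L^2(\Omega)$ and $\eta\in Y$ such that
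$$
\int_\Omega f\varphi=\int_\Omega\tilde\phi\,L\varphi+\int_{\partial\Omega}\eta\,w^0_\nu\varphi_\nu\qquad\forall\varphi\in H^2\cap H^1_0(\Omega),
$$
with $||\tilde\phi||_{L^2}+||\eta||_Y\leqslant C\eps^{-B}||f||_{L^2}$ and $||\tilde\phi||_{L^2(\Omega\setminus{\cal T}_{K+3})}\leqslant\eps^A||f||_{L^2}$. Thus $L\tilde\phi=f$ in $\Omega$ and $\tilde\phi=-\eta w^0_\nu$ on $\partial\Omega$, in the transposition sense. By elliptic regularity, $\phi=\tilde\phi+V_\eta\cdot\nabla w^0$ belongs to $X$. The global estimate for $\phi$ loses only a fixed power of $\eps$.

For the second bound, note that Step 2 of the last proof only uses $w^0_\nu\varphi_\nu$ on $\Gamma$. So Lemma \ref{observ} remains true, with a larger $B$, if $w^0_\nu\varphi_\nu$ is multiplied by a cut-off function equal to $1$ on $\Gamma$ and supported in ${\cal T}_{K+7/2}$. We may therefore take $\eta$ supported in ${\cal T}_{K+7/2}$. Outside this tube $L\tilde\phi=0$ and $\tilde\phi$ vanishes on $\partial\Omega$. Local estimates on balls of radius $\eps$ give the second bound if $A=20$.

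For (a), Lemma \ref{observ} and \eqref{outer} bound $||\varphi||_{L^2(\Omega)}$ by a power of $1/\eps$ times $||L\varphi||_{L^2(\Omega)}+||w^0_\nu\varphi_\nu||_{H^{-l}}$. The same duality argument then solves the equation for every $f$, and we take the solution of least norm.\qed

\medskip
For small $\eta$ let $\Omega_\eta=({\rm id}+V_\eta)(\Omega)$. We identify functions on $\Omega_\eta$ and on $\Omega$ by this map. The operator ${\cal E}$ of $\Omega_\eta$ then becomes a smooth map ${\cal P}(w,\eta)$ with values in $H^1(\Omega)$. Differentiating the identity ${\cal P}(w\circ({\rm id}+V_\eta),\eta)={\cal E}(w)\circ({\rm id}+V_\eta)$ gives
\begin{equation}\label{shape}
D_\eta{\cal P}(w,0)\eta=-{\cal E}'(w)(V_\eta\cdot\nabla w)+V_\eta\cdot\nabla{\cal E}(w).
\end{equation}
Hence, for $p=(\phi,\eta)$ in a fixed small ball,
\begin{equation}\label{taylor}
\begin{array}{c}
{\cal P}(w^0+\phi,\eta)={\cal E}(w^0)+{\cal A}p+{\cal Q}(p),\\[1mm]
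{\cal Q}(0)=0,\qquad||D{\cal Q}(p)||\leqslant C(\eps^{N-5}+\eps^{-5}||p||).
\end{array}
\end{equation}

\begin{prp}\label{exact}
Choose one of \eqref{many}, \eqref{few}. For all large even $k$ there is an open ball ${\cal U}_k\subset X\times Y$, on which $||\eta||_Y\leqslant\eps$, containing a zero of ${\cal P}$. All zeros $(w,\eta)$ of ${\cal P}$ in ${\cal U}_k$ satisfy the chosen inequalities, and they satisfy \eqref{conc} uniformly as $k\to\infty$.
\end{prp}

\noindent{\sc Proof.} {\sc Step 1.} We first construct the surrounding field. Let $\Psi$ be smooth on the closed half-plane and zero on its boundary. For $|x|\geqslant1$ let it be the harmonic function
$$
\Psi(x)=x_2|x|^{-2}\quad\mbox{in case \eqref{many}},\qquad\Psi(x)=x_1x_2|x|^{-4}\quad\mbox{in case \eqref{few}}.
$$
Put $\sigma=\eps D$ and $\tilde\psi=\chi_0(x)\Psi(x/\sigma)$. For $|x|\geqslant\sigma$ we have $|L_0\tilde\psi|\leqslant C\sigma|x|^{-2}$, and this has $L^4$ norm $O(\sigma^{-1/2})$. Take a cut-off function $\chi$ equal to $1$ on ${\cal T}_1$ and supported in ${\cal T}_2$, and set $\psi=\tilde\psi-L_0^{-1}((1-\chi)L_0\tilde\psi)$. Then $L_0\psi$ is supported in ${\cal T}_2$. By the $W^{2,4}$ estimate, $||\psi-\tilde\psi||_{C^1}\leqslant C\sigma^{-1/2}$. Thus, near $\gamma$,
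\begin{equation}\label{psi}
\psi=\Psi(y/D)+O(\eps^{1/2}y_2).
\end{equation}

Let $K=B_0+10$. By the decay of $w^0$ we can write $L\psi=f+f'$, with $f$ supported in ${\cal T}_K$ and
$$
||f||_{H^1}+||\psi||_X\leqslant\eps^{-5},\qquad||f'||_{H^1}\leqslant\eps^{B_0+3}.
$$
Let $(\phi_1,\eta_1)$ be the solution of ${\cal A}(\phi_1,\eta_1)=-f$ given by Lemma \ref{control}(b). For a large number $M$ put $p_1=\eps^M(\psi+\phi_1,\eta_1)$. Then $||p_1||\leqslant\eps^{M-B-6}$ and $||{\cal A}p_1||\leqslant\eps^{M+B_0+3}$.

We fix $M$ large in terms of $B$ and $B_0$, and then $N$ large in terms of $M$. Let ${\cal A}^{-1}$ be the right inverse of Lemma \ref{control}(a). By \eqref{taylor},
$$
p_2\mapsto-{\cal A}^{-1}\big({\cal E}(w^0)+{\cal A}p_1+{\cal Q}(p_1+p_2)\big)
$$
is a contraction of the ball $||p_2||\leqslant\eps^{M+2}$. So ${\cal P}$ has a zero in the ball ${\cal U}_k$ with centre $(w^0,0)+p_1$ and radius $\eps^{M+1}$.

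Let $(w,\eta)$ be any zero in ${\cal U}_k$. After rescaling at a point of the chain, $w$ converges to a translate of $U$, with exponential tails. This gives the convergence in \eqref{conc}. Choose a function in $C_c^\infty(S)$ on which the form of $L_U$ is negative, and place a copy in each of the $k$ cells. This gives $m(w)\geqslant k$. The Cwikel--Lieb--Rozenblum inequality gives $m(w)\leqslant C\int(3w^2+|\lambda|)^{3/2}\leqslant C_0k$.

\noindent{\sc Step 2.} Let $R=2M+6$. We claim that, on ${\cal T}_R$,
\begin{equation}\label{expansion}
w=\frac1{\eps|c'|}\Big[U^d+O(\eps^{1/2}y_2e^{-\pi r})\Big]+\eps^M\Big[\Psi(y/D)+O(\eps^{1/2}y_2)\Big].
\end{equation}
Indeed, Lemma \ref{control}(b), used inside and outside ${\cal T}_{K+4}$, gives
$$
|\phi_1|+|\nabla\phi_1|\leqslant\eps^{-B-K-10}e^{-\pi r}+C\eps^5\qquad\mbox{on }{\cal T}_R .
$$
We combine this with \eqref{psi} and Proposition \ref{approx}. For $y_2\leqslant1$ the factor $y_2$ comes from the gradient bounds, since every term vanishes on $\partial\Omega$.

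The distances $r_\pm=|y\mp de_2|$ satisfy $r_--r_+=4dy_2/(r_++r_-)$. By \eqref{decay} and $U_r<0$, it follows that on ${\cal T}_R$
$$
|U^d|\leqslant Cy_2e^{-\pi r},\qquad(-1)^jU^d(y,j)\geqslant D^{-2}y_2e^{-\pi r}\quad(j\in\IZ).
$$
Also $e^{-\pi r}\geqslant\eps^2$ for $|y|\leqslant2D$, and $e^{-\pi r}\leqslant\eps^{M+2}$ for $|y|=RD$. Let $\Pi_j=\Omega\cap{\cal T}_R\cap\{z=j\}$ for $j\in\IZ/k\IZ$. Call a point {\em admissible} if $y_2>0$ and, in case \eqref{few}, also $|y_1|=y_2$. Then \eqref{expansion} shows the following.
\begin{itemize}
\item[(i)] $(-1)^jw>0$ on $\Pi_j\cap{\cal T}_2$.
\item[(ii)] $(-1)^jw>0$ at the admissible points of $\Pi_j\setminus{\cal T}_1$ where $(-1)^j\Psi(y/D)>0$.
\item[(iii)] $w$ has the sign of $\Psi(y/D)$ at all admissible points with $|y|=RD$.
\end{itemize}

Let $P_j\in\Pi_j$ be the point $y=De_2$. In case \eqref{many}, $w$ is positive on $\Omega\cap\{|y|=RD\}$ and on each $\Pi_j$ with $j$ even. The union of these sets is connected, and it separates the points $P_j$ with $j$ odd from each other. So exactly $k/2+1$ nodal domains contain one of the points $P_j$.

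In case \eqref{few}, $\pm w>0$ on the closed curve $y=RD(\pm1,1)/\sqrt2$. By (i) and (ii), each $P_j$ is joined to the curve of its own sign by a path in $\Pi_j$ on which $w\neq0$. So exactly two nodal domains contain one of the points $P_j$.

\noindent{\sc Step 3.} We show that there are at most $\iota$ other nodal domains. Given $\delta>0$, choose $R_0$ so large that $w^2\leqslant\delta\eps^{-2}e^{-r}+o(1)$ outside the cores
$$
{\cal C}_j=\{r\leqslant R_0,\ |z-j|\leqslant\tfrac12-R_0^{-1}\}.
$$
Here $e^{-r}$ is read as $0$ outside the coordinate neighbourhood. For small $\eps$, $w$ does not vanish on ${\cal C}_j$, and $P_j\in{\cal C}_j$.

Let $\varphi$ be the restriction of $w$ to one of the other nodal domains, extended by zero. It vanishes on all the cores. Apply Poincar\'e's inequality on $\{r\leqslant1,\ |z-j|\leqslant\frac12\}$ and then integrate along rays. This gives $\int e^{-r}\varphi^2\leqslant C\eps^2\int|\nabla\varphi|^2$, with $C$ independent of $R_0$. Consequently
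$$
\int_{\Omega_\eta}(|\nabla\varphi|^2+\lambda\varphi^2)=\int_{\Omega_\eta}w^2\varphi^2\leqslant C\delta\int_{\Omega_\eta}|\nabla\varphi|^2 .
$$
The functions $\varphi$ live on disjoint sets, so the resulting inequality holds on their span. Since $-\lambda$ is not an eigenvalue of $\Omega$ and $\eta\to0$, this span has dimension at most $\iota$ if $\delta$ is small.\qed

\medskip
The solution just found may be degenerate, and so it might disappear when the domain is moved. Generic transversality \cite{He} does not exclude this, because a regular value can have an empty preimage. The next lemma does.

\begin{lem}\label{morse}
${\cal U}_k$ contains a zero $(w,\eta)$ of ${\cal P}$ such that $w$ is nondegenerate in $\Omega_\eta$.
\end{lem}

\noindent{\sc Proof.} At a zero $(w,\eta)$ let ${\cal K}_w$ be the kernel of the linearized equation. Use \eqref{shape} in $\Omega_\eta$ and Green's formula. A boundary displacement with normal component $g$ leads to a solvable linearized equation if and only if
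$$
\int_{\partial\Omega_\eta}g\,w_\nu\varphi_\nu=0\qquad\forall\varphi\in{\cal K}_w .
$$
By unique continuation, $\varphi\mapsto w_\nu\varphi_\nu$ is injective on ${\cal K}_w$. Hence $D{\cal P}$ is onto, and the zeros form a manifold. Its projection to $Y$ is Fredholm of index zero, and the differential of the projection has kernel ${\cal K}_w$.

Take a zero $(\bar w,\eta)\in{\cal U}_k$ at which $e=\dim{\cal K}_{\bar w}$ is least, and suppose that $e\geqslant1$. The dimension of the kernel is constant nearby, so the rank theorem applies. The solutions near $\bar w$ in the fixed domain $\Omega_\eta$ form an $e$-dimensional manifold, and the range of the differential of the projection is constant along it. So the $e$-dimensional space $\{w_\nu\varphi_\nu:\varphi\in{\cal K}_w\}$ is constant along it too. This space is the image of the differential of $w\mapsto w_\nu^2$. Thus, for any nonzero $g$ in this space, the set
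$$
{\cal S}=\{(w,t):\ w\mbox{ solves \eqref{scalar} in }\Omega_\eta,\ \ J(w)=J(\bar w),\ \ w_\nu^2=\bar w_\nu^2+tg\}
$$
contains a curve.

The set ${\cal S}$ is compact in $X\times\IR$, because $J(w)=\frac14\int w^4$ on solutions. By Lyapunov--Schmidt reduction, it is locally a real analytic subset of a finite-dimensional space. The function $t$ is locally injective on ${\cal S}$. Indeed, two nearby points with the same $t$ have the same Cauchy data on an open part of the boundary, and so they coincide. Hence ${\cal S}$ has dimension one.

Choose a point maximizing $t$ on the compact set of non-isolated points of ${\cal S}$. A one-dimensional real analytic set has an even number of half-branches at each point \cite{Su}. So at least two half-branches issue from our point. On both of them $t$ takes all values slightly below its maximum. This contradicts local injectivity.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{chains}.} Let ${\cal V}$ be an open set of domains carrying a continuous family $\gamma_\Omega$ of nondegenerate convex geodesics. Countably many such families account for all pairs $(\Omega,\gamma)$ with $\gamma$ convex and nondegenerate.

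Choose one of \eqref{many}, \eqref{few}, and let $n\in\IN$. Consider the domains of ${\cal V}$ which have, for some even $k\geqslant n$, a nondegenerate solution with the following properties: it satisfies the chosen inequalities, its index lies in $[k,C_0k]$, and the two measures in \eqref{conc} are less than $1/n$ apart in the bounded Lipschitz distance. Let ${\cal V}_n$ be the interior of this set of domains.

We claim that ${\cal V}_n$ is dense in ${\cal V}$. Let $\Omega\in{\cal V}$. After a small dilation $L_0$ is invertible, and $\iota$ is constant near $\Omega$. For any $l$ and all large even $k$, Lemma \ref{morse} gives a nondegenerate zero of ${\cal P}$ in ${\cal U}_k$. By the implicit function theorem it persists, inside ${\cal U}_k$, for all $\eta$ in a nonempty open subset of $Y$. This subset contains smooth functions, and $||\eta||_{H^l}\leqslant\eps$ on it. By Proposition \ref{exact} the corresponding domains belong to ${\cal V}_n$. Since $l$ is arbitrary, the claim follows.

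From the set of domains with a nondegenerate convex geodesic we remove all the sets ${\cal V}\setminus{\cal V}_n$, for both choices of inequalities. These are countably many nowhere dense sets. What remains is the required ${\cal R}_\lambda$.\qed

\section{Back to the system}\label{Back}

We use the following known facts. Let $(u_\beta,v_\beta)$ be uniformly bounded positive solutions of the equations in \eqref{system}, with $\lambda$ replaced by potentials $V_\beta\to V$ in $C^1$, and let $\beta\to+\infty$. They are uniformly Lipschitz on compact subsets \cite[Theorem 1.3]{SZ1}. Every limit satisfies $uv=0$, and each component solves $-\Delta u+Vu=u^3$ where it is positive. In any open set where $V_\beta=\lambda$, the difference $w=u-v$ solves $-\Delta w+\lambda w=w^3$ \cite{DWZ,TT}. See also the account in \cite[Section 1]{SZ2}.

\medskip
\noindent{\bf Proof of Theorem \ref{transfer}.} {\sc Step 1.} Let $n=m(w_*)$. The form $J''(w_*)$ is positive definite on the $L^2$-orthogonal complement of its $n$ negative eigenfunctions. The set $\{w_*=0\}$ has measure zero, so we can approximate these eigenfunctions in $L^2$ by products $e_iw_*$ with $e_i\in C_c^\infty(\{w_*\neq0\})$. Then
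$$
J''(w_*)\varphi\varphi+4A\sum_{i=1}^n\Big(\int_\Omega e_iw_*\varphi\Big)^2
$$
is positive definite for some large $A$. For $a\in\IR^n$ set
$$
b(u,v)=\Big(\int_\Omega e_i(u^2+v^2)\Big)_{1\leqslant i\leqslant n},\qquad I^a_\beta=I_\beta+\frac A2|b-a|^2,\qquad J^a(w)=I^a_\beta(w,0).
$$
Note that $I^a_\beta(u,v)=J^a(u-v)$ if $uv=0$.

Let $a_*=b(w_*,0)$ and let $\varrho>0$ be small. For $a$ near $a_*$, $J^a$ is uniformly convex on the ball $||w-w_*||\leqslant2\varrho$, and it has a unique critical point $w_a$ there. Put $G(a)=J^a(w_a)$, so that $\nabla G(a)=A(a-b(w_a,0))$. The Hessian of $(a,w)\mapsto J^a(w)$ at $(a_*,w_*)$ is nondegenerate, has index $n$, and is positive in $w$. Hence $G''(a_*)$ is negative definite.

Let ${\cal U}$ be the closed ball of radius $\varrho$ about $(w_*^+,w_*^-)$. Choose a small closed ball ${\cal D}$ about $a_*$ such that $(w_a^+,w_a^-)$ is interior to ${\cal U}$ for $a\in{\cal D}$, and $\nabla G(a)\cdot(a-a_*)<0$ on ${\cal D}\setminus\{a_*\}$.

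\noindent{\sc Step 2.} Consider sequences $\beta\to+\infty$, $a_\beta\to a$ in ${\cal D}$ and $(u_\beta,v_\beta)\in{\cal U}$. Assume that either
\begin{itemize}
\item[(a)] $(u_\beta,v_\beta)$ is a critical point of $I_\beta^{a_\beta}$, or
\item[(b)] $\limsup I_\beta^{a_\beta}(u_\beta,v_\beta)\leqslant G(a)$.
\end{itemize}
We claim that, if $\varrho$ was chosen small enough, $(u_\beta,v_\beta)\to(w_a^+,w_a^-)$ strongly and $I_\beta^{a_\beta}(u_\beta,v_\beta)\to G(a)$.

In case (a) the pair solves the system with the potential $V_\beta=\lambda+2A\sum_i(b(u_\beta,v_\beta)-a_\beta)_i\,e_i$. This is bounded by a constant $C_1$ independent of small $\varrho$. Dropping subscripts and testing with $u^-$, we get
\begin{equation}\label{positive}
\int_\Omega|\nabla u^-|^2\leqslant\int_\Omega(u^-)^4+C_1\int_{\{u<0,\ \beta v^2\leqslant C_1\}}(u^-)^2 .
\end{equation}
On the last set $|w_*|\leqslant|u-w_*^+|+|v-w_*^-|+(C_1/\beta)^{1/2}$. So its measure is small if $\varrho$ is small and $\beta$ is large. Also $||u^-||_{L^4}\leqslant C\varrho$. The H\"older and Sobolev inequalities give $u^-=0$, and likewise $v^-=0$. Both components are nonzero, hence positive. They are uniformly bounded by the Brezis--Kato argument.

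The facts recalled above now apply, with a Lipschitz bound independent of small $\varrho$. Since $w_*\neq0$ on the supports of the $e_i$, any limit $(u,v)$ has $u+v>0$ there when $\varrho$ is small. Elsewhere $V_\beta=\lambda$. So $u-v$ is a critical point of $J^a$, that is, $u-v=w_a$. Testing the equations with $u_\beta$, $v_\beta$ and $w_a$ gives
$$
\int_\Omega\big(|\nabla u_\beta|^2+|\nabla v_\beta|^2+2\beta u_\beta^2v_\beta^2\big)\to\int_\Omega|\nabla w_a|^2 .
$$
By lower semicontinuity the convergence is strong and $\beta\int u_\beta^2v_\beta^2\to0$. This proves the claim in case (a).

In case (b), a weak limit satisfies $uv=0$ and $J^a(u-v)\leqslant G(a)$. So $u-v=w_a$, the convergence is strong, and the energies converge. Testing the equation of $w_a$ with $u^-$ gives \eqref{positive} again, because $v=0$ on $\{u<0\}$. Hence $u\geqslant0$, and likewise $v\geqslant0$. The claim follows.

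\noindent{\sc Step 3.} Let
$$
{\cal W}=\{(a,u,v)\in{\cal D}\times{\cal U}:\ I_\beta^a(u,v)\leqslant G(a)+\delta\},\qquad{\cal W}^-={\cal W}\cap\{a\in\partial{\cal D}\}.
$$
By case (b), if $\delta>0$ is small and $\beta$ is large, then ${\cal W}$ does not meet ${\cal D}\times\partial{\cal U}$, and $(a-b(u,v))\cdot(a-a_*)$ is uniformly negative on ${\cal W}^-$. Fix such a $\delta$. By case (a), for large $\beta$ the gradient $\nabla_{u,v}I^a_\beta$ does not vanish on the face $I^a_\beta=G(a)+\delta$. It is a compact perturbation of the identity, so for each such $\beta$ it is bounded away from zero there.

Consider the flow
$$
\dot a=-\nabla_aI^a_\beta,\qquad(\dot u,\dot v)=-\Lambda_\beta\nabla_{u,v}I^a_\beta ,
$$
which is a negative gradient flow for an equivalent metric. If $\Lambda_\beta$ is large, it enters ${\cal W}$ transversally through that face, and it leaves transversally through ${\cal W}^-$. Thus ${\cal W}$ is a bounded isolating block with exit set ${\cal W}^-$, and the Palais--Smale condition holds in it.

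The projection $({\cal W},{\cal W}^-)\to({\cal D},\partial{\cal D})$ has the section $a\mapsto(a,w_a^+,w_a^-)$. Hence $H_n({\cal W},{\cal W}^-)\neq0$. The Morse inequalities and the Marino--Prodi perturbation (see \cite{Be,Ch}) give a critical point of $(a,u,v)\mapsto I^a_\beta(u,v)$ in ${\cal W}$ with $m\leqslant n\leqslant m^*$.

In the variables $(a-b(u,v),u,v)$, this functional is $I_\beta(u,v)$ plus a positive definite quadratic form in the first variable. So we have a critical point $(u_\beta,v_\beta)$ of $I_\beta$ with the same indices, and $a_\beta=b(u_\beta,v_\beta)$. By Step 2 it is positive for large $\beta$, and every limit $a$ of $a_\beta$ satisfies $\nabla G(a)=0$. Therefore $a=a_*$ and $(u_\beta,v_\beta)\to(w_*^+,w_*^-)$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Take the solution $w_k$ of Theorem \ref{chains} satisfying \eqref{many}, with $k\geqslant2n$, and apply Theorem \ref{transfer} to it.\qed

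\end{document}
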